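\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inj}{inj}

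\title[Confined subgroups and injectivity radius]{Confined subgroups of $GL_n(R)$ and linear growth of the injectivity radius for arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be an arithmetic subgroup of an almost $\Q$-simple group of $\Q$-rank at least $2$, for instance $SL_n(\Z)$ with $n\geq 3$. We show that there is a constant $c$ such that for every subgroup $H$ of infinite index and every $T\geq 2$, some $g\in\Gamma$ of norm at most $T^c$ conjugates $H$ to a group without noncentral elements of norm at most $T$. Hence, if $H$ is not central, the maximal injectivity radius on a ball of radius $r$ in the locally symmetric space of $H$ grows linearly in $r$. This rate is optimal. The previous lower bound, which holds for all discrete subgroups of infinite covolume in simple Lie groups of higher rank, was of order $\log\log\log\log r$. By the same method we determine the confined subgroups of $GL_n(R)$, $n\geq 3$, over every infinite integral domain $R$.
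\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be an irreducible lattice in a connected center-free semisimple Lie group of real rank at least $2$, and let $H$ be a subgroup of infinite index. If $H$ is normal, then it is trivial by the Normal Subgroup Theorem of Margulis. More generally, $H$ is never \emph{confined}: for every finite set $F\subseteq\Gamma\setminus\{e\}$ some conjugate of $H$ is disjoint from $F$. In other words, the locally symmetric space of $H$ has unbounded injectivity radius. For simple Lie groups this follows from the work of Boutonnet and Houdayer \cite{BH} and of Fr\k{a}czyk and Gelander \cite{FG}, the latter covering all discrete subgroups of infinite covolume. The general case is due to Bader, Gelander and Levit \cite{BGL}.

These theorems do not say how far one has to go to find a point of large injectivity radius, and a quantitative version is asked for in the introduction of \cite{FG}. In the setting of \cite{FG}, Gekhtman, Machado, Solan and Yifrach \cite{GMSY} recently showed that a ball of large radius $r$ contains a point whose injectivity radius is at least a constant times $\log\log\log\log r$. They remark that they do not expect this rate to be optimal. We determine the true rate for the subgroups of arithmetic lattices of $\Q$-rank at least $2$: it is linear. The constant in the lower bound does not depend on $H$, and $H$ need not be finitely generated or Zariski dense. See Theorem \ref{mthm2} and Corollaries \ref{corinj} and \ref{corschreier}. Our proof gives nothing for lattices of $\Q$-rank $0$ or $1$, or for discrete groups which are not contained in a lattice, so in that respect \cite{GMSY} is more general.

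The method uses no ergodic theory, and it also applies to groups which are not lattices. Let $R$ be a commutative ring and $n\geq 3$. By the sandwich theorem of Wilson \cite{Wil} and Golubchik \cite{Gol}, a noncentral subgroup of $GL_n(R)$ normalized by $E_n(R)$ contains $E_n(R,I)$ for some ideal $I\neq 0$. We prove that over an infinite integral domain of any characteristic the same is true for every subgroup whose $E_n(R)$-conjugates all meet a fixed finite set of nonscalar matrices. This covers the groups $SL_n(\Z[x_1,\dots,x_k])$ and $SL_n(\mathbb{F}_p[x_1,\dots,x_k])$, $k\geq 1$. Theorem \ref{mthm1} is a version for arbitrary commutative rings. The closest earlier rigidity result for such groups that we know of is the classification of their characters by Lavi and Levit \cite{LL}, where $R$ is Noetherian and $n$ exceeds its stable rank.

Both proofs extract unipotent elements by taking commutators. The first commutator is of the kind used by Preusser \cite{Pre}, following Stepanov and Vavilov \cite{SV}: given a matrix $\sigma$, one solves a linear equation to find a unipotent $\tau_\sigma$ such that $[\tau_\sigma,\sigma]$ lies in a proper parabolic subgroup. If $H$ is not normal, then $\sigma\in H$ does not imply $[\tau_\sigma,\sigma]\in H$. However, all the $\tau_\sigma$ lie in one nilpotent group. Inside this group a counting argument finds a conjugate of $H$ which contains both $\sigma$ and $\tau_\sigma^k\sigma\tau_\sigma^{-k}$ for some $\sigma$ in the given finite set, and it does so at polynomial cost. Extraction of unipotents from normal subgroups of arithmetic groups goes back to Raghunathan \cite{R76} in this generality. Glasner and Lederle \cite{GL} carried it out under a recurrence hypothesis in their elementary proof of the Nevo--Stuck--Zimmer theorem for $SL_n(\Z)$. Confined subgroups were introduced by Hartley and Zalesskii \cite{HZ}, and Le Boudec and Matte Bon \cite{LM} combined commutators with the pigeonhole principle to study them in groups with elements of small support.

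Sections \ref{secnot} and \ref{secpre} contain notation and four elementary lemmas. Section \ref{secgl} collects what we need about $GL_n(R)$, and Theorem \ref{mthm1} is proved in Section \ref{secconf}. Section \ref{secar} collects what we need about arithmetic groups, and Theorem \ref{mthm2} is proved in Section \ref{secinj}. The last two sections do not depend on Sections \ref{secgl} and \ref{secconf}.

\section{Notation}\label{secnot}
We write $\N=\{1,2,3,\dots\}$, and $\#A$ is the cardinality of a set $A$. The neutral element of a group is $e$. For group elements $g,h$ and a subgroup $H$ we put ${}^gh:=ghg^{-1}$, $[g,h]:=ghg^{-1}h^{-1}$ and $H^g:=g^{-1}Hg$. Thus $h\in H^g$ if and only if ${}^gh\in H$, and $(H^g)^h=H^{gh}$. All rings are commutative and have a unit. Elements of $R^n$ are columns, and $e_1,\dots,e_n$ is the standard basis. The entries of an invertible matrix $\sigma$ are $\sigma_{ij}$ and those of $\sigma^{-1}$ are $\sigma'_{ij}$. The $i$-th rows of these two matrices are $\sigma_{i*}$ and $\sigma'_{i*}$. A row is called trivial if it equals the corresponding row of the identity matrix. The Euclidean operator norm of a real matrix $\sigma$ is $\|\sigma\|$.

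\section{Preliminaries}\label{secpre}
The first lemma takes the place of normality in both main theorems.
\begin{lemma}\label{comm}
Let $H$ be a subgroup of a group $G$ and $x,\tau,\sigma\in G$. If $\sigma\in H^x\cap H^{x\tau}$, then ${}^x[\tau,\sigma]\in H$.
\end{lemma}
\begin{proof}
We have ${}^x[\tau,\sigma]=({}^{x\tau}\sigma)({}^x\sigma)^{-1}$.
\end{proof}

\begin{lemma}\label{cube}
Let $F$ and $A$ be finite sets with $\#A>\#F\geq 1$, and color the points of $A^F$ by elements of $F$. Then there are a $\sigma\in F$ and two points of color $\sigma$ which differ in the coordinate $\sigma$ and in no other coordinate.
\end{lemma}
\begin{proof}
Otherwise, for each $\sigma$, forgetting the coordinate $\sigma$ is injective on the points of color $\sigma$. This gives $(\#A)^{\#F}\leq \#F\cdot(\#A)^{\#F-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{neumann}
If a group is the union of at most $m$ cosets of subgroups, then one of these subgroups has index at most $m$.
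\end{lemma}
\begin{proof}
This is a theorem of B.~H.~Neumann \cite{Neu}.
\end{proof}

\begin{lemma}\label{prod}
Let $R$ be a ring, $m\in\N$, $r_0,\dots,r_{m^2}\in R$ and $d:=\prod_{i<j}(r_i-r_j)$. If $A$ and $B$ are additive subgroups of $R$ of index at most $m$, then the additive subgroup $AB$ generated by the products $ab$ with $a\in A$, $b\in B$ contains $dR$.
\end{lemma}
\begin{proof}
It suffices to show that every homomorphism $\chi:R\to\Q/\Z$ which vanishes on $AB$ vanishes on $dR$. Consider the ideal $J:=\{r\in R\mid \chi(rR)=0\}$. The homomorphism $A\to\operatorname{Hom}(R/B,\Q/\Z)$ sending $a$ to $r\mapsto\chi(ar)$ has kernel $A\cap J$. Hence $J$ has index at most $m^2$ in $R$. Two of the $r_i$ are therefore congruent modulo $J$, and so $d\in J$.
\end{proof}

\section{The general linear group $GL_n(R)$}\label{secgl}
Throughout Sections \ref{secgl} and \ref{secconf} we fix an integer $n\geq 3$, a ring $R$ and a prime ideal $\fq$ such that $R/\fq$ is infinite. Note that finitely many polynomials over $R$ which are nonzero modulo $\fq$ take values outside $\fq$ at a common point with coordinates in $R$.

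\subsection{Elementary subgroups and congruence subgroups}
\begin{definition}
For $i\neq j$ and $a\in R$ let $t_{ij}(a):=e+ae_ie_j^t$. These matrices generate the \emph{elementary group} $E_n(R)$. For an ideal $I$, the smallest normal subgroup of $E_n(R)$ containing all $t_{ij}(a)$ with $a\in I$ is denoted by $E_n(R,I)$. The group of all $\sigma\in GL_n(R)$ which are scalar modulo $I$ is denoted by $C_n(R,I)$.
\end{definition}
We use the relation $[t_{ij}(a),t_{jk}(b)]=t_{ik}(ab)$ for distinct $i,j,k$. Every permutation is induced by a signed permutation matrix in $E_n(R)$. So for any $i\neq j$ and $k\neq l$ there is a $g\in E_n(R)$ with ${}^gt_{ij}(a)=t_{kl}(\pm a)$ for all $a\in R$.

\begin{lemma}\label{genpos}
Let $F$ be a finite subset of $GL_n(R)\setminus C_n(R,\fq)$. Then there is a $g\in E_n(R)$ such that $({}^g\sigma)_{12}\notin\fq$ for all $\sigma\in F$.
\end{lemma}
\begin{proof}
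Let $\sigma\in F$. If $\sigma$ is diagonal modulo $\fq$, then $\sigma_{ii}-\sigma_{jj}\notin\fq$ for some $i\neq j$, and ${}^{t_{ij}(1)}\sigma$ is not diagonal modulo $\fq$. Using a signed permutation matrix we find in either case a $g_\sigma\in E_n(R)$ with $({}^{g_\sigma}\sigma)_{12}\notin\fq$. Write each $g_\sigma$ as a product of matrices $t_{ij}(a)$, replace the arguments $a$ by independent variables, and multiply the results over all $\sigma\in F$. We obtain a matrix $g(X)$ which specializes to each $g_\sigma$. Hence the polynomials $({}^{g(X)}\sigma)_{12}$ are nonzero modulo $\fq$, and a suitable specialization of $g(X)$ has the required property.
\end{proof}

\subsection{Confining sets}
\begin{definition}
A finite subset $F$ of $GL_n(R)$ \emph{confines} a subgroup $H$ of $GL_n(R)$ if $H^g\cap F\neq\emptyset$ for all $g\in E_n(R)$.
\end{definition}
If $F$ confines $H$, then so does ${}^gF$ for every $g\in E_n(R)$. The next lemma allows us to replace the members of a confining set by commutators.

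\begin{lemma}\label{replace}
Suppose that $F$ confines $H$. Let $V$ be an abelian subgroup of $E_n(R)$, and for each $\sigma\in F$ let $\tau_\sigma:(R,+)\to V$ be a homomorphism. Then $H$ is confined by a finite set of matrices of the form ${}^x[\tau_\sigma(a),\sigma]$ with $x\in V$, $\sigma\in F$ and $a\in R\setminus\fq$.
\end{lemma}
\begin{proof}
Choose a set $A$ of $\#F+1$ elements of $R$ which are pairwise incongruent modulo $\fq$. For $\mathbf a=(a_\sigma)\in A^F$ put $x(\mathbf a):=\prod_{\sigma\in F}\tau_\sigma(a_\sigma)$. Let $F'$ be the finite set of all
\[{}^{x(\mathbf a)}[\tau_\sigma(b-a_\sigma),\sigma]\qquad(\mathbf a\in A^F,\ \sigma\in F,\ b\in A\setminus\{a_\sigma\}).\]
Given $g\in E_n(R)$, color each $\mathbf a$ by an element of $H^{gx(\mathbf a)}\cap F$. Lemma \ref{cube} gives two points $\mathbf a,\mathbf b$ of some color $\sigma$ such that $a_\sigma\neq b_\sigma$ and $x(\mathbf b)=x(\mathbf a)\tau_\sigma(b_\sigma-a_\sigma)$. By Lemma \ref{comm}, $H^g$ meets $F'$.
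\end{proof}

\section{Confined subgroups of $GL_n(R)$}\label{secconf}
\begin{theorem}\label{mthm1}
Let $n\geq 3$, let $\fq$ be a prime ideal of infinite index in a commutative ring $R$, and let $H$ be a subgroup of $GL_n(R)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $H$ is confined by a finite subset of $GL_n(R)\setminus C_n(R,\fq)$.
\item $E_n(R,I)\subseteq H$ for some ideal $I\not\subseteq\fq$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (ii) holds and $a\in I\setminus\fq$, then $\{t_{12}(a)\}$ confines $H$. Now assume (i). In steps 1--3 we replace the confining set by simpler ones until it consists of elementary transvections. In step 4 we produce the ideal $I$.

Put $M:=\{y\in R^n\mid y_1=0\}$, and for $y\in M$ let $t(y):=e+ye_1^t=t_{21}(y_2)\cdots t_{n1}(y_n)$. The group $V:=t(M)$ is abelian and fixes $M$ pointwise. If the first row of $\rho\in GL_n(R)$ is trivial, then
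\begin{equation}\label{e1}
{}^\rho t(y)=t(\rho y)\qquad(y\in M).
\end{equation}

\medskip\noindent
\underline{step 1} Let $F$ be a confining set as in (i). By Lemma \ref{genpos} we may assume that $\sigma_{12}\notin\fq$ for all $\sigma\in F$. For $\sigma\in F$ put $v_\sigma:=\sigma_{13}e_2-\sigma_{12}e_3$ and $w_\sigma:=\sigma v_\sigma$. Then $\sigma_{1*}v_\sigma=0$, so $w_\sigma\in M$. Moreover $w_\sigma$ is nonzero modulo $\fq$, because $v_\sigma$ is. By Lemma \ref{replace} with $\tau_\sigma(a):=t(av_\sigma)$, the group $H$ is confined by a finite set $F_1$ of matrices of the form
\[\rho={}^x[t(av_\sigma),\sigma]={}^x\big(t(av_\sigma)(e-aw_\sigma\sigma'_{1*})\big)\qquad(x\in V,\ \sigma\in F,\ a\notin\fq).\]
Such a $\rho$ has trivial first row, and $e_j-\rho e_j=a\sigma'_{1j}w_\sigma$ for $j\neq 1$. There is a $j\neq 1$ with $\sigma'_{1j}\notin\fq$, since otherwise $\sigma'_{11}\sigma_{1*}\equiv e_1^t$ modulo $\fq$, which contradicts $\sigma_{12}\notin\fq$. So for each $\rho\in F_1$ we can choose a $j=j(\rho)\neq 1$ such that $e_j-\rho e_j$ is nonzero modulo $\fq$.

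\medskip\noindent
\underline{step 2} Apply Lemma \ref{replace} to $F_1$ with $\tau_\rho(b):=t(be_j)$, where $j=j(\rho)$. By \eqref{e1},
\[[t(be_j),\rho]=t\big(b(e_j-\rho e_j)\big),\]
and this matrix commutes with $V$. Hence $H$ is confined by a finite set $F_2$ of matrices $t(w)$ where $w\in M$ is nonzero modulo $\fq$.

\medskip\noindent
\underline{step 3} Conjugation by $t_{23}(r_3)\cdots t_{2n}(r_n)$ takes $t(w)$ to a matrix $t(\tilde w)$ with $\tilde w_2=w_2+r_3w_3+\dots+r_nw_n$. For $t(w)\in F_2$ this polynomial in $r_3,\dots,r_n$ is nonzero modulo $\fq$. So we may assume that $w_2\notin\fq$ for all $t(w)\in F_2$. Apply Lemma \ref{replace} once more, now with the abelian group $t_{32}(R)$ and all homomorphisms equal to $t_{32}$. By \eqref{e1} we have $[t_{32}(a),t(w)]=t_{31}(aw_2)$, and this matrix commutes with $t_{32}(R)$. Hence $H$ is confined by a set $\{t_{31}(c_1),\dots,t_{31}(c_m)\}$ with $c_1,\dots,c_m\notin\fq$. Put $c:=c_1\cdots c_m$.

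\medskip\noindent
\underline{step 4} Let $g\in E_n(R)$. The sets $R_i:=\{r\in R\mid t_{31}(c_i)\in H^{gt_{23}(r)}\}$, $1\leq i\leq m$, cover $R$. If $r,r'\in R_i$, then by Lemma \ref{comm}
\[t_{21}\big((r'-r)c_i\big)={}^{t_{23}(r)}[t_{23}(r'-r),t_{31}(c_i)]\in H^g.\]
Thus $R_i$ lies in a coset of the additive group $A_i:=\{r\mid t_{21}(rc_i)\in H^g\}$. By Lemma \ref{neumann}, some $A_i$ has index at most $m$ in $R$. The group $A:=\{r\mid t_{21}(rc)\in H^g\}$ is the preimage of $A_i$ under multiplication by $\prod_{j\neq i}c_j$, so its index is at most $m$ as well. This holds for every $g$. Multiplying $g$ by a signed permutation matrix, we see that $B:=\{r\mid t_{13}(rc)\in H^g\}$ also has index at most $m$.

Choose $r_0,\dots,r_{m^2}\in R$ pairwise incongruent modulo $\fq$, let $d$ be as in Lemma \ref{prod} and put $I:=c^2dR$. This ideal does not depend on $g$ and is not contained in $\fq$. Since $[t_{21}(ac),t_{13}(bc)]=t_{23}(abc^2)$, Lemma \ref{prod} gives $t_{23}(I)\subseteq H^g$. Hence $H$ contains ${}^gt_{23}(I)$ for all $g\in E_n(R)$, and these groups generate $E_n(R,I)$.
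\end{proof}

Taking $\fq=0$ gives the two corollaries below.
\begin{corollary}\label{cordomain}
Let $R$ be an infinite integral domain and $n\geq 3$. A subgroup of $GL_n(R)$ is confined by a finite set of nonscalar matrices if and only if it contains $E_n(R,I)$ for some ideal $I\neq 0$.
\end{corollary}

\begin{corollary}
Let $R$ be an infinite integral domain and $n\geq 3$, and let $E_n(R)$ act minimally by homeomorphisms on a compact Hausdorff space. If a nonscalar matrix fixes a nonempty open set pointwise, then $E_n(R,I)$ acts trivially for some ideal $I\neq 0$.
\end{corollary}
\begin{proof}
Suppose that the nonscalar matrix $\sigma$ fixes the nonempty open set $O$ pointwise. By minimality and compactness, finitely many translates $g_iO$ cover the space. Then the finite set of the ${}^{g_i}\sigma$ meets the stabilizer of every point, so it confines each stabilizer. By Corollary \ref{cordomain}, some $E_n(R,I)$ with $I\neq 0$ fixes a point. Being normal, it fixes the orbit of this point, which is dense.
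\end{proof}

\begin{remark}
Theorem \ref{mthm1} fails for prime ideals of finite index. If $R$ is a finite field, then the group of upper triangular matrices is confined by the set of all nonscalar matrices in $GL_n(R)$.
\end{remark}

\section{The arithmetic group $\Gamma$}\label{secar}
From now on $G$ is a connected almost $\Q$-simple $\Q$-subgroup of $SL_N$ of $\Q$-rank at least $2$, and $\Gamma$ is a subgroup of finite index in $G\cap SL_N(\Z)$. Every arithmetic subgroup of $G(\Q)$ has this form after a change of basis in $\Q^N$. Algebraic groups are identified with their complex points, while Lie algebras are taken over $\Q$. So $\fg:=\Lie G$ is a simple Lie subalgebra of $M_N(\Q)$. The center $Z$ of $G$ is finite. For the structure theory used below we refer to \cite{BT}.

\subsection{Roots and parabolic subgroups}
Let $S$ be a maximal $\Q$-split torus of $G$ and $\fg=\fg_0\oplus\bigoplus_{\beta\in\Phi}\fg_\beta$ the corresponding decomposition. The root system $\Phi$ is irreducible of rank at least $2$, but possibly not reduced. We write $(\ ,\ )$ for an inner product invariant under the Weyl group. Fix a set $\Delta$ of simple roots and let $\theta$ be the highest root.

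Let $P$ be the corresponding minimal parabolic $\Q$-subgroup, $U$ its unipotent radical and $U^-$ the opposite unipotent radical. Their Lie algebras are $\fp$, $\fu$ and $\fu^-$. For $\alpha\in\Delta$ let $P_\alpha$ be the parabolic subgroup with Lie algebra $\fp_\alpha:=\fp\oplus\fg_{-\alpha}\oplus\fg_{-2\alpha}$, where $\fg_{-2\alpha}=0$ if $2\alpha\notin\Phi$. Let $V_\alpha$ be its unipotent radical. The Lie algebra $\fv_\alpha$ of $V_\alpha$ is the sum of the $\fg_\beta$ over the positive roots $\beta$ which are not multiples of $\alpha$. Since the rank is at least $2$, it contains $\fg_\theta$.

The next four lemmas are standard. We include the short proofs.
\begin{lemma}\label{sl2}
Let $\beta,\delta$ be distinct roots and $0\neq X\in\fg_\beta$.
\begin{enumerate}[(i)]
\item If $(\beta,\delta)<0$, then $[X,\fg_\delta]\neq 0$.
\item If $(\beta,\delta)>0$, then $\delta-\beta\in\Phi$ and $[X,\fg_{\delta-\beta}]=\fg_\delta$.
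\end{enumerate}
\end{lemma}
\begin{proof}
By the graded form of the Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(X,h,Y)$ with $h\in\fg_0$ and $Y\in\fg_{-\beta}$. The element $h$ is tangent to a $\Q$-split torus which centralizes $S$, so $h\in\Lie S$. The element $\exp(X)\exp(-Y)\exp(X)$ acts on $\Lie S$ by $s\mapsto s-\beta(s)h$. It induces a reflection which preserves $\Phi$ and sends $\beta$ to $-\beta$. Hence $h$ is the coroot of $\beta$, and it acts on $\fg_\delta$ by the scalar $2(\beta,\delta)/(\beta,\beta)$. By the representation theory of $\mathfrak{sl}_2$, the map $\ad X$ is injective on the eigenspaces of $\ad h$ with negative eigenvalue, and $\ad X\circ\ad Y$ is injective on those with positive eigenvalue. The first fact gives (i). The second gives $\fg_\delta=[X,[Y,\fg_\delta]]\subseteq[X,\fg_{\delta-\beta}]$, and so (ii).
\end{proof}

\begin{lemma}\label{center}
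\begin{enumerate}[(i)]
\item The center of $\fu$ is $\fg_\theta$.
\item Let $\alpha\in\Delta$ with $(\alpha,\theta)>0$. Every nonzero subspace $\fm$ of $\fv_\alpha$ which is stable under $\ad\fu$ and $\ad\fg_{-\alpha}$ contains $\fg_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The center contains $\fg_\theta$. It is stable under $S$, so it is spanned by root vectors. Let $0\neq X\in\fg_\beta$ be central in $\fu$. By Lemma \ref{sl2}(i) we have $(\beta,\alpha)\geq 0$ for all $\alpha\in\Delta$. As every simple root occurs in $\theta$, this gives $(\beta,\theta)>0$. If $\beta\neq\theta$, then by Lemma \ref{sl2}(ii) $\theta-\beta$ is a root, necessarily positive, and $[X,\fg_{\theta-\beta}]\neq 0$. This is a contradiction.

(ii) The subspace $\fm$ is a nonzero ideal of the nilpotent Lie algebra $\fu$. By (i) it contains a nonzero $X\in\fg_\theta$. Since $\theta$ is a longest root and is not proportional to $\alpha$, we have $2(\alpha,\theta)=(\theta,\theta)$. So $\theta-\alpha$ is a root and $(\theta-\alpha,\theta)>0$. Lemma \ref{sl2}(ii) now gives first $\fg_{\theta-\alpha}=[X,\fg_{-\alpha}]\subseteq\fm$ and then $\fg_\theta=[\fg_{\theta-\alpha},\fg_\alpha]\subseteq\fm$.
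\end{proof}

\begin{lemma}\label{chain}
Any two roots can be joined by a sequence of roots in which consecutive terms are nonproportional and have positive inner product.
\end{lemma}
\begin{proof}
Since $\Phi$ is irreducible of rank at least $2$, any two roots can be joined by a sequence in which consecutive terms are nonproportional and nonorthogonal. Two such terms span a plane which meets $\Phi$ in a system of type $A_2$, $B_2$, $BC_2$ or $G_2$. In these systems neighboring root directions form an angle of at most $\pi/3$, and the assertion follows.
\end{proof}

\begin{lemma}\label{centralizer}
Let $\alpha\in\Delta$. Every element of $P_\alpha$ which centralizes $V_\alpha$ lies in $ZV_\alpha$.
\end{lemma}
\begin{proof}
Let $L$ be the Levi subgroup of $P_\alpha$ containing $S$, and $\lambda$ a central cocharacter of $L$ with positive weights on $\fv_\alpha$. Suppose that $lv$ centralizes $V_\alpha$, where $l\in L$ and $v\in V_\alpha$. Then so do the elements ${}^{\lambda(t)}(lv)$ and their limit $l$ for $t\to 0$. Thus $\Ad l$ is trivial on $\fv_\alpha$. It is also trivial on the opposite nilradical $\fv_\alpha^-$, which is dual to $\fv_\alpha$ under the Killing form. The subalgebra generated by $\fv_\alpha$ and $\fv_\alpha^-$ is normalized by $\Lie L$, so it is a nonzero ideal of $\fg$ and equals $\fg$. Hence $l\in Z$.
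\end{proof}

\subsection{Unipotent subgroups}
\begin{definition}
For a subgroup $H$ of $\Gamma$ let $\fn(H)$ be the set of all nilpotent $X\in\fg$ such that $\exp(kX)\in H$ for some $k\in\N$.
\end{definition}
Clearly $\fn(H^g)=\Ad(g^{-1})\fn(H)$ for $g\in\Gamma$.

\begin{lemma}\label{unip}
Let $W$ be a unipotent $\Q$-subgroup of $G$ with Lie algebra $\fw$.
\begin{enumerate}[(i)]
\item The group $W\cap\Gamma$ is finitely generated, nilpotent and Zariski dense in $W$. It contains $\exp\Lambda$ for some lattice $\Lambda$ in $\fw$.
\item For every subgroup $H$ of $\Gamma$, the set $\fn(H)\cap\fw$ is a subspace of $\fw$. If it equals $\fw$, then $W\cap H$ has finite index in $W\cap\Gamma$.
\item Let $|x|$ be the word length with respect to a finite generating set of $W\cap\Gamma$, and $D(\rho):=\{x\in W\cap\Gamma\mid |x|\leq\rho\}$. There is a constant $c_W$ such that for all $x\in W\cap\Gamma$ and $\rho\geq 1$
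\[\|x\|\leq(2+|x|)^{c_W},\qquad |x|\leq(2\|x\|)^{c_W},\qquad \#D(2\rho)\leq c_W\,\#D(\rho).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) belong to Mal'cev's theory, see \cite[Chapter II]{R72}. In (ii), the group $W\cap H$ has finite index in the group of integral points of its Zariski closure, and therefore $\fn(H)\cap\fw$ is the Lie algebra of this closure.

In (iii), the first inequality holds because $W$ is unitriangular in a suitable basis, and a product of $k$ unitriangular matrices from a fixed finite set has entries $O(k^{N-1})$. For the second, write $x=x_1^{k_1}\cdots x_d^{k_d}$ in a Mal'cev basis of $W\cap\Gamma$. The exponents $k_i$ are polynomials in the entries of $x$. The third follows from Bass's theorem \cite{Bass} that $\#D(\rho)$ lies between two positive multiples of the same power of $\rho$.
\end{proof}

\subsection{A criterion for finite index}
\begin{theorem}[Raghunathan]\label{ragh}
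A subgroup of $\Gamma$ which contains subgroups of finite index in $U\cap\Gamma$ and in $U^-\cap\Gamma$ has finite index in $\Gamma$.
\end{theorem}
\begin{proof}
See \cite{R92}, and also \cite{Ven}. The theorem is stated there for congruence subgroups of $U$ and $U^-$ in a simply connected, absolutely almost simple group over a global field. This implies our formulation, since $G$ is the image under a $\Q$-isogeny of the Weil restriction of such a group of the same relative rank, and since unipotent $\Q$-groups have the congruence subgroup property.
\end{proof}

\begin{lemma}\label{test}
There is a finite set $\Sigma\subseteq\Gamma$ with the following property. If $H$ is a subgroup of $\Gamma$ and $\fg_\theta\subseteq\fn(H^g)$ for all $g\in\Sigma$, then $H$ has finite index in $\Gamma$.
\end{lemma}
\begin{proof}
Say that a finite set $\Sigma\subseteq\Gamma$ \emph{forces} $X\in\fg$ if $X\in\fn(H)$ for every subgroup $H$ such that $\fg_\theta\subseteq\fn(H^g)$ for all $g\in\Sigma$. Let $\mathcal F$ be the set of all $X$ which are forced by some finite set. The set $\{e\}$ forces all of $\fg_\theta$. If $\Sigma$ forces $X$ and $\gamma\in\Gamma$, then $\gamma\Sigma$ forces $\Ad(\gamma)X$. So $\mathcal F$ is stable under $\Ad\Gamma$.

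Let $W$ be a unipotent $\Q$-subgroup with Lie algebra $\fw$. By Lemma \ref{unip}(ii), and by taking unions of forcing sets, $\mathcal F\cap\fw$ is a subspace. It is stable under $W\cap\Gamma$, which is Zariski dense in $W$. Hence $\mathcal F\cap\fw$ is an ideal of $\fw$.

Suppose that $\fg_\beta\subseteq\mathcal F$, and let $\delta$ be a root not proportional to $\beta$ with $(\beta,\delta)>0$. The roots $\beta$ and $\delta-\beta$ are linearly independent, so both are positive for some ordering of $\Phi$. Take for $W$ the maximal unipotent $\Q$-subgroup given by this ordering. By Lemma \ref{sl2}(ii) we get $\fg_\delta=[\fg_\beta,\fg_{\delta-\beta}]\subseteq\mathcal F$. Lemma \ref{chain} now shows that $\mathcal F$ contains every root space. Choose bases of $\fu$ and $\fu^-$ consisting of root vectors, and a finite set $\Sigma$ which forces all their members. By Lemma \ref{unip}(ii) and Theorem \ref{ragh}, $\Sigma$ has the required property.
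\end{proof}

\section{Linear growth of the injectivity radius}\label{secinj}
For $T\geq 2$ put $B(T):=\{\gamma\in\Gamma\mid\|\gamma\|\leq T\}$. We have
\[B(T)B(T')\subseteq B(TT'),\qquad B(T)^{-1}\subseteq B(T^{N-1}),\qquad \#B(T)\leq(3T)^{N^2}.\]
We write $T^{O(1)}$ for a quantity bounded by $T^c$, where $c$ may depend on $\Gamma$ and on objects chosen once and for all, but not on $T$ or on the subgroup $H$ under consideration. Since $T\geq 2$, every constant is $T^{O(1)}$.

\begin{definition}
A subset $Y$ of $G$ is \emph{avoidable} if there is a constant $c\geq 1$ such that for every subgroup $H$ of infinite index in $\Gamma$ and every $T\geq 2$ there is a $g\in B(T^c)$ with $H^g\cap Y\cap B(T)=\emptyset$.
\end{definition}
The following is the quantitative counterpart of Lemma \ref{replace}.

\begin{lemma}\label{avoid}
Let $W$ be a unipotent $\Q$-subgroup of $G$, and let $Y,Y'\subseteq G$. Suppose that $Y'$ is avoidable and stable under conjugation by $W\cap\Gamma$. Suppose further that for every $T\geq 2$ and every $\sigma\in(Y\setminus Y')\cap B(T)$ there is a $\tau_\sigma\in W\cap B(T^{O(1)})$ such that
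\[[\tau_\sigma^k,\sigma]\in Y'\quad\text{for all }k\in\N.\]
Then $Y$ is avoidable.
\end{lemma}
\begin{proof}
Let $H$ have infinite index and $T\geq 2$. We use the notation of Lemma \ref{unip}(iii). Put $m:=\#B(T)$ and let $K$ be the least integer greater than $c_Wm$. There is a $\rho=T^{O(1)}$, $\rho\geq 1$, such that $K|\tau_\sigma|\leq\rho$ for all $\sigma\in(Y\setminus Y')\cap B(T)$. The elements of $D(\rho)$ have norm $T^{O(1)}$. So there is a $T'=T^{O(1)}$, $T'\geq 2$, such that $B(T')$ contains ${}^x\sigma$ and $({}^y\sigma)({}^x\sigma)^{-1}$ for all $x,y\in D(\rho)$ and $\sigma\in B(T)$. Since $Y'$ is avoidable, there is a $g\in B(T^{O(1)})$ with
\begin{equation}\label{e2}
H^g\cap Y'\cap B(T')=\emptyset.
\end{equation}
It suffices to show that $H^{gx}\cap Y\cap B(T)=\emptyset$ for some $x\in D(\rho)$.

Suppose not. Then for some $\sigma\in Y\cap B(T)$ the set $D_\sigma:=\{x\in D(\rho)\mid\sigma\in H^{gx}\}$ has at least $\#D(\rho)/m$ elements. We have $\sigma\notin Y'$, since otherwise ${}^x\sigma$ with $x\in D_\sigma$ would contradict \eqref{e2}. The sets $D_\sigma\tau_\sigma^k$ with $0\leq k<K$ lie in $D(2\rho)$, and
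\[K\cdot\#D_\sigma>c_W\,\#D(\rho)\geq\#D(2\rho).\]
Hence two of them intersect. So there are $x,y\in D_\sigma$ and $k\in\N$ with $y=x\tau_\sigma^k$. By Lemma \ref{comm}, the element ${}^x[\tau_\sigma^k,\sigma]=({}^y\sigma)({}^x\sigma)^{-1}$ lies in $H^g$. It also lies in $Y'\cap B(T')$, contrary to \eqref{e2}.
\end{proof}

\begin{theorem}\label{mthm2}
Let $G\subseteq SL_N$ be a connected almost $\Q$-simple group of $\Q$-rank at least $2$ with center $Z$, and let $\Gamma$ have finite index in $G\cap SL_N(\Z)$. There is a constant $c\geq 1$ with the following property. For every subgroup $H$ of infinite index in $\Gamma$ and every $T\geq 2$ there is a $g\in\Gamma$ such that
\[\|g\|\leq T^c\qquad\text{and}\qquad\|g^{-1}hg\|>T\ \text{ for all }h\in H\setminus Z.\]
\end{theorem}
\begin{proof}
The assertion is that $G\setminus Z$ is avoidable. Let $C_1\subseteq C_2\subseteq\dots\subseteq C_s=U$ be the upper central series of $U$, so that $C_1$ is its center. In four steps we show that the sets
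\[C_1\setminus\{e\},\qquad ZU\setminus Z,\qquad \bigcup_{\alpha\in\Delta}P_\alpha\setminus Z,\qquad G\setminus Z\]
are avoidable.

\medskip\noindent
\underline{step 1} Fix an $\alpha\in\Delta$ with $(\alpha,\theta)>0$. By Lemma \ref{center}(i) we have $C_1\subseteq V_\alpha$, so it is enough to show that $V_\alpha\setminus\{e\}$ is avoidable. Choose a basis $X_1,\dots,X_p$ of $\fu\oplus\fg_{-\alpha}$ consisting of root vectors with $\exp X_i\in\Gamma$. Put $d:=\dim\fv_\alpha$, and for $t=(t_{ji})\in\Q^{dp}$ let
\[\varphi(t):=\prod_{j=1}^d\prod_{i=1}^p\exp(t_{ji}X_i)\in P_\alpha.\]
This is a polynomial map, and $\varphi(\Z^{dp})\subseteq\Gamma$.

Let $H$ have infinite index and $T\geq 2$. After conjugating $H$ by an element of the fixed finite set $\Sigma$ of Lemma \ref{test}, we may assume that the subspace $\fh:=\fn(H)\cap\fv_\alpha$ does not contain $\fg_\theta$.

Let $0\neq X\in\fv_\alpha$. For $0\leq k\leq d$, the coefficient of $t_{1i_1}t_{2i_2}\cdots t_{ki_k}$ in the $\fv_\alpha$-valued polynomial $\Ad(\varphi(t))X$ is $(\ad X_{i_1})\cdots(\ad X_{i_k})X$. Since $\dim\fv_\alpha=d$, these coefficients span the smallest subspace which contains $X$ and is stable under all $\ad X_i$. By Lemma \ref{center}(ii) this subspace contains $\fg_\theta$, so it is not contained in $\fh$. Hence there is a linear form $\ell_X$ on $\fv_\alpha$ which vanishes on $\fh$ and for which the polynomial $f_X(t):=\ell_X(\Ad(\varphi(t))X)$ is nonzero. Its degree is bounded independently of $X$ and $H$.

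Let $f$ be the product of the $f_{\log\sigma}$ over all $\sigma\neq e$ in $V_\alpha\cap B(T)$. Then $f\neq 0$ and $\deg f=T^{O(1)}$. There is a point $t\in\{0,1,\dots,\deg f\}^{dp}$ with $f(t)\neq 0$. The element $g:=\varphi(t)$ lies in $B(T^{O(1)})$. For every $\sigma\neq e$ in $V_\alpha\cap B(T)$ we have $\log({}^g\sigma)\in\fv_\alpha\setminus\fh$, and therefore $\sigma\notin H^g$.

\medskip\noindent
\underline{step 2} We show by induction that $C_i\setminus\{e\}$ is avoidable for all $i\geq 1$. Let $\sigma\in C_{i+1}\setminus C_i$. Then $\sigma$ is not central in $U$. By Zariski density, it fails to commute with some member $\tau_\sigma$ of a fixed finite generating set of $U\cap\Gamma$. Since $\tau_\sigma=\exp\big(\tfrac1k\log\tau_\sigma^k\big)$, it does not commute with $\tau_\sigma^k$ for any $k\in\N$. Thus $[\tau_\sigma^k,\sigma]\in C_i\setminus\{e\}$. Lemma \ref{avoid} with $W=U$ gives the induction step.

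So $U\setminus\{e\}$ is avoidable. Put $z:=\#Z$. If $\sigma\in(ZU\setminus Z)\cap B(T)$, then $\sigma^z\in(U\setminus\{e\})\cap B(T^z)$. Hence $ZU\setminus Z$ is avoidable too.

\medskip\noindent
\underline{step 3} Let $\alpha\in\Delta$ and $\sigma\in P_\alpha\setminus ZU$. By Lemma \ref{centralizer}, $\sigma$ fails to commute with some member $\tau_\sigma$ of a fixed finite generating set of $V_\alpha\cap\Gamma$. As in step 2 it does not commute with $\tau_\sigma^k$ for any $k\in\N$. Since $P_\alpha$ normalizes $V_\alpha$, we get $[\tau_\sigma^k,\sigma]\in V_\alpha\setminus\{e\}\subseteq ZU\setminus Z$. By Lemma \ref{avoid} with $W=U$ and $Y'=ZU\setminus Z$, the set $\bigcup_\alpha P_\alpha\setminus Z$ is avoidable.

\medskip\noindent
\underline{step 4} We apply Lemma \ref{avoid} with $W=U$, $Y'=\bigcup_\alpha P_\alpha\setminus Z$ and $Y=G\setminus Z$. Let $\sigma\in(Y\setminus Y')\cap B(T)$. Then $\sigma\notin P$. By the Bruhat decomposition, $\sigma=u_1\nu u_2$ where $u_1,u_2\in U(\Q)$ and $\nu\in G(\Q)$ normalizes $S$ and represents an element $w\neq 1$ of the Weyl group. Choose an $\alpha\in\Delta$ such that $\beta:=-w^{-1}\alpha$ is a positive root. Then $\Ad(u_2^{-1})\fg_\beta\subseteq\fu$, and $\Ad\sigma$ maps this space onto $\Ad(u_1)\fg_{-\alpha}$, which is contained in $\fp_\alpha$ but not in $\fp$. Hence the subspace
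\[\fu_\sigma:=\{X\in\fu\mid\Ad(\sigma)X\in\fp_\alpha\}\]
is not mapped into $\fp$ by $\Ad\sigma$.

Fix, independently of $\sigma$, a lattice $\Lambda$ in $\fu$ with $\exp\Lambda\subseteq\Gamma$, and a basis of $\Lambda$. In this basis $\fu_\sigma$ is defined by linear equations with integer coefficients of size $T^{O(1)}$. By Cramer's rule it is spanned by elements of $\Lambda$ of norm $T^{O(1)}$. One of them, say $X$, satisfies $\Ad(\sigma)X\in\fp_\alpha\setminus\fp$. Put $\tau_\sigma:=\exp X\in U\cap B(T^{O(1)})$. For every $k\in\N$ the unipotent element ${}^\sigma\tau_\sigma^{-k}=\exp(-k\Ad(\sigma)X)$ lies in $P_\alpha$. It does not lie in $P$, because its logarithm is not in $\fp$. Since $\tau_\sigma\in P$ and $Z\subseteq P$, we obtain
\[[\tau_\sigma^k,\sigma]=\tau_\sigma^k\cdot{}^\sigma\tau_\sigma^{-k}\in P_\alpha\setminus P\subseteq Y'.\]
Thus $G\setminus Z$ is avoidable.
\end{proof}

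\begin{remark}
A power of $T$ is necessary in Theorem \ref{mthm2}. If $h\in H\setminus Z$, then $\|g^{-1}hg\|\leq\|g\|^N\|h\|$, so every $g$ as in the theorem satisfies $\|g\|>(T/\|h\|)^{1/N}$.
\end{remark}

We now translate the theorem into geometry. Let $(\mathcal X,d)$ be the symmetric space of $G(\R)$. For a subgroup $H$ of $\Gamma$ and $x\in\mathcal X$ put
\[\inj_H(x):=\tfrac12\inf\{d(x,hx)\mid h\in H\setminus Z\}.\]
If $H$ is torsion-free, this is the injectivity radius of the manifold $H\backslash\mathcal X$ at the image of $x$.

\begin{corollary}\label{corinj}
For every $o\in\mathcal X$ there is a constant $C$ such that
\[\frac rC\leq\sup_{d(o,x)\leq r}\inj_H(x)\leq r+\inj_H(o)\]
for all noncentral subgroups $H$ of infinite index in $\Gamma$ and all $r\geq C$.
\end{corollary}
\begin{proof}
The upper bound holds because $\inj_H$ is $1$-Lipschitz. By the Cartan decomposition there is an $a\geq 1$ such that
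\begin{equation}\label{e3}
a^{-1}\log\|\gamma\|-a\leq d(o,\gamma o)\leq a\log\|\gamma\|+a\qquad(\gamma\in\Gamma).
\end{equation}
Let $c$ be as in Theorem \ref{mthm2}. Put $C:=4a^3c$ and $s:=r/C\geq 1$, and define $T$ by $\log T=a(2s+a)$. Then $T\geq 2$ and $\log T\leq 3a^2s$. Let $g$ be given by the theorem. By \eqref{e3} we have $d(o,go)\leq 3a^3cs+a\leq r$, and for all $h\in H\setminus Z$
\[d(go,hgo)=d(o,g^{-1}hgo)\geq a^{-1}\log T-a=2s.\]
Hence $\inj_H(go)\geq r/C$.
\end{proof}

\begin{corollary}\label{corschreier}
Fix a finite generating set of $\Gamma$. There is a constant $C$ such that for every $r\geq 1$, every vertex of every infinite connected Schreier graph of $\Gamma$ is within distance $Cr$ of a vertex whose stabilizer contains no noncentral element of word length at most $r$.
\end{corollary}
\begin{proof}
By the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR}, the word metric of an irreducible lattice of higher rank is quasi-isometric to the metric induced from the symmetric space. So \eqref{e3} holds, for a suitable $a$, with the word length of $\gamma$ in place of $d(o,\gamma o)$. Let $H$ be the stabilizer of the given vertex, so that the vertices are the cosets $Hg$ and the stabilizer of $Hg$ is $H^g$. The computation in the previous proof with $s=r$ gives the assertion.
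\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} U. Bader, T. Gelander, A. Levit, \emph{Spectral gap for products and a strong normal subgroup theorem}, arXiv:2411.07033.
\bibitem{Bass} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) \textbf{25} (1972), 603--614.
\bibitem{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.
\bibitem{BH} R. Boutonnet, C. Houdayer, \emph{Stationary characters on lattices of semisimple Lie groups}, Publ. Math. IH\'ES \textbf{133} (2021), 1--46.
\bibitem{FG} M. Fr\k{a}czyk, T. Gelander, \emph{Infinite volume and infinite injectivity radius}, Ann. of Math. (2) \textbf{197} (2023), 389--421.
\bibitem{GMSY} I. Gekhtman, S. Machado, O. Solan, Y. Yifrach, \emph{Applications of almost stationarity I: Quantitative growth of injectivity radius and St\"uck--Zimmer theorem}, arXiv:2608.01382.
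\bibitem{GL} Y. Glasner, W. Lederle, \emph{Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem}, arXiv:2208.14758.
\bibitem{Gol} I. Z. Golubchik, \emph{On the general linear group over an associative ring}, Uspekhi Mat. Nauk \textbf{28} (1973), no. 3, 179--180.
\bibitem{HZ} B. Hartley, A. E. Zalesskii, \emph{Confined subgroups of simple locally finite groups and ideals of their group rings}, J. London Math. Soc. (2) \textbf{55} (1997), 210--230.
\bibitem{LL} O. Lavi, A. Levit, \emph{Characters of the group $\mathrm{EL}_d(R)$ for a commutative Noetherian ring $R$}, arXiv:2007.15547.
\bibitem{LM} A. Le Boudec, N. Matte Bon, \emph{A commutator lemma for confined subgroups and applications to groups acting on rooted trees}, Trans. Amer. Math. Soc. \textbf{376} (2023), 7187--7233.
\bibitem{LMR} A. Lubotzky, S. Mozes, M. S. Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES \textbf{91} (2000), 5--53.
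\bibitem{Neu} B. H. Neumann, \emph{Groups covered by finitely many cosets}, Publ. Math. Debrecen \textbf{3} (1954), 227--242.
\bibitem{Pre} R. Preusser, \emph{Sandwich classification for $GL_n(R)$, $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ revisited}, arXiv:1705.02415.
\bibitem{R72} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{R76} M. S. Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES \textbf{46} (1976), 107--161.
\bibitem{R92} M. S. Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. \textbf{152} (1992), 365--373.
\bibitem{SV} A. Stepanov, N. Vavilov, \emph{Decomposition of transvections: a theme with variations}, $K$-Theory \textbf{19} (2000), 109--153.
\bibitem{Ven} T. N. Venkataramana, \emph{On systems of generators of arithmetic subgroups of higher rank groups}, Pacific J. Math. \textbf{166} (1994), 193--212.
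\bibitem{Wil} J. S. Wilson, \emph{The normal and subnormal structure of general linear groups}, Proc. Cambridge Philos. Soc. \textbf{71} (1972), 163--177.
\end{thebibliography}
\end{document}
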